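# A short proof of cut admissibility for non-normal modal hypersequent calculi

Claude

*Autonomous unpublished manuscript*

**Abstract.** Dalmonte, Lellmann, Olivetti and Pimentel gave hypersequent calculi for the modal logic E and its extensions by M, C, N, T, P, D and RD$_n^+$. They proved that these calculi admit cut and are complete. We give a short, finitary proof of this theorem for the whole family. It rests on one observation: a saturated family of sequents whose members cannot be enlarged decides every formula. The proof needs no structural rules, no transformations of derivations and no models. We also recover soundness, countermodel extraction and the coNP bound.

## 1. Known results and what is new

The main theorem of [1] says that cut and a substitution rule, sub, are admissible in each calculus of the family, and that each calculus derives all theorems of its logic [1, Theorems 4.4 and 4.5]. I know of two proofs.

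**The syntactic proof** in [1] first shows that eight structural rules are height-preserving admissible. It then treats cut and sub by a simultaneous induction on weight and height. This contains a further induction for sub, with a case for each rule that acts on blocks. The same scheme is used for a recent intuitionistic version of the calculi [2].

**The semantic proof** is implicit in [1] and is the shorter of the two. The calculi are sound and complete for the bi-neighbourhood models of [3], and cut and sub preserve validity. See [1, Theorem 4.2, Lemma 6.2 and Theorem 6.3]. Besides proof search, this needs a class of models for each logic and a truth lemma. It also needs two case analyses: each rule is sound, and the extracted model satisfies each frame condition.

Ordinary sequent calculi for many of these logics are treated in [5, 6]. A generic syntactic criterion, whose absorption conditions must be checked for the rules at hand, is given in [7].

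**What is new** is the proof. We keep the terminating proof search and replace the rest of the semantic argument by Lemma 2. That lemma orders blocks so that the requirements a rule places on a block are inherited by every block above it. Consequently:

- Cut admissibility needs no model, truth lemma, frame condition or soundness argument for individual rules.
- Sub is a corollary rather than part of an induction.
- The rules for T, P, D and RD$_n^+$ are handled by one monotonicity remark, without reference to the axioms they express.
- Monotonic and non-monotonic logics are treated together.

Proving cut admissibility by extending partial valuations to total ones is Schütte's strategy [8]; see [4, 9] for related methods in modal logic. The saturation conditions and the sets $\alpha_\Sigma,\beta_\Sigma$ below come from [1]. No result of these papers is assumed.

The whole proof is in Section 3. Section 4 is a supplement that recovers the semantic and coNP results of [1]. We do not treat its separate results on height preservation, on the PSPACE variant of the calculi, or on labelled calculi.

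## 2. The calculi and the theorem

Formulas are built from atoms, $\bot$ and $\top$ by $\wedge,\vee,\to,\Box$, with $\neg A:=A\to\bot$. A *logic* L is given by the tautologies, modus ponens, the rule RE (from $A\leftrightarrow B$ infer $\Box A\leftrightarrow\Box B$), and any selection of the following:

- M: $\Box(A\wedge B)\to\Box A$
- C: $\Box A\wedge\Box B\to\Box(A\wedge B)$
- N: $\Box\top$
- T: $\Box A\to A$
- P: $\neg\Box\bot$
- D: $\neg(\Box A\wedge\Box\neg A)$
- RD$_n^+$, for $n\ge1$: from $\neg(A_1\wedge\dots\wedge A_n)$ infer $\neg(\Box A_1\wedge\dots\wedge\Box A_n)$

"L has M" means that M is selected, and likewise for the others.

A *block* is an expression $\langle\Sigma\rangle$, where $\Sigma$ is a finite multiset of formulas. A *sequent* $\Gamma\Rightarrow\Delta$ has a finite multiset of formulas and blocks on the left, and a finite multiset of formulas on the right. A *hypersequent* is a finite nonempty multiset of sequents, called its *components* and separated by bars.

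Every rule of [1] copies its conclusion into its premisses. So a rule is specified by its *principal part*, which must occur in one component of the conclusion, and a list of *additions*, one for each premiss. A *local* rule merges the addition into that component. A *global* rule adjoins it as a new component.

| Local rule | Principal part | Additions |
|---|---|---|
| init | $p\Rightarrow p$, $p$ an atom | none |
| L$\bot$ | $\bot\Rightarrow$ | none |
| R$\top$ | $\Rightarrow\top$ | none |
| L$\wedge$ | $A\wedge B\Rightarrow$ | $(A,B\Rightarrow)$ |
| R$\wedge$ | $\Rightarrow A\wedge B$ | $(\Rightarrow A)$, $(\Rightarrow B)$ |
| L$\vee$ | $A\vee B\Rightarrow$ | $(A\Rightarrow)$, $(B\Rightarrow)$ |
| R$\vee$ | $\Rightarrow A\vee B$ | $(\Rightarrow A,B)$ |
| L$\to$ | $A\to B\Rightarrow$ | $(\Rightarrow A)$, $(B\Rightarrow)$ |
| R$\to$ | $\Rightarrow A\to B$ | $(A\Rightarrow B)$ |
| L$\Box$ | $\Box A\Rightarrow$ | $(\langle A\rangle\Rightarrow)$ |
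| N | empty | $(\langle\top\rangle\Rightarrow)$ |
| C | $\langle\Sigma\rangle,\langle\Pi\rangle\Rightarrow$ | $(\langle\Sigma,\Pi\rangle\Rightarrow)$ |
| T | $\langle\Sigma\rangle\Rightarrow$ | $(\Sigma\Rightarrow)$ |

| Global rule | Principal part | Additions |
|---|---|---|
| R$\Box$ | $\langle\Sigma\rangle\Rightarrow\Box B$ | $(\Sigma\Rightarrow B)$, [$(B\Rightarrow A)$ for $A\in\Sigma$] |
| D$_1$ | $\langle\Sigma\rangle\Rightarrow$ | $(\Sigma\Rightarrow)$, [$(\Rightarrow A)$ for $A\in\Sigma$] |
| D$_2$ | $\langle\Sigma\rangle,\langle\Pi\rangle\Rightarrow$ | $(\Sigma,\Pi\Rightarrow)$, [$(\Rightarrow A,B)$ for $A\in\Sigma$, $B\in\Pi$] |
| D$_k^+$ | $\langle\Sigma_1\rangle,\dots,\langle\Sigma_k\rangle\Rightarrow$ | $(\Sigma_1,\dots,\Sigma_k\Rightarrow)$ |

The calculus H.L always has the propositional rules, L$\Box$ and R$\Box$. It has N, C and T for the axioms of those names, D$_1$ and D$_2$ for D, D$_1^+$ for P, and D$_1^+$, …, D$_n^+$ for RD$_n^+$.

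**Convention.** If L has M, the additions and premisses in square brackets are omitted.

These are exactly the calculi of [1]. Under the convention, R$\Box$, D$_1$ and D$_2$ become its rules R$\Box$m, D$_1^+$ and D$_2^+$, and the rule sub below becomes its sub$_{\rm M}$.

**Theorem 1** ([1]). *Let L be any of these logics.*

*(a) The following rules are admissible in H.L. Here $G$ is a possibly empty context and exponents denote repetition.*

$$\frac{G\mid\Gamma\Rightarrow A,\Delta\qquad G\mid\Gamma,A\Rightarrow\Delta}{G\mid\Gamma\Rightarrow\Delta}\ \text{cut}$$

$$\frac{G\mid\Sigma\Rightarrow A\qquad[\,G\mid A\Rightarrow B\ \text{ for }B\in\Sigma\,]\qquad G\mid\Gamma,\langle A^{n_1},\Pi_1\rangle,\dots,\langle A^{n_k},\Pi_k\rangle\Rightarrow\Delta}{G\mid\Gamma,\langle\Sigma^{n_1},\Pi_1\rangle,\dots,\langle\Sigma^{n_k},\Pi_k\rangle\Rightarrow\Delta}\ \text{sub}$$

*(b) If $A$ is a theorem of L, then $\Rightarrow A$ is derivable in H.L.*

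## 3. The proof

Fix a finite set $F$ of formulas that is closed under subformulas and contains $\top$ and the formulas of the hypersequents under discussion. Derivations still use multisets, but *containment between sequents always ignores multiplicities, also inside blocks*.

### 3.1 Saturated families

A *family* $S=(\Gamma_w\Rightarrow\Delta_w)_{w\in W}$ consists of sequents over $F$, with their sides and blocks read as sets. It *covers* a hypersequent $H$ if each component of $H$ is contained in a member of $S$.

The family is *saturated* if, whenever a member contains the principal part of a rule instance of H.L, one of the additions is *present*. For a local rule this means contained in that member. For a global rule it means contained in some member. Since multiplicities are ignored, the principal blocks of an instance may coincide.

**Lemma 1.** *(a) A hypersequent covered by a saturated family is underivable. (b) Every underivable hypersequent is covered by a finite saturated family.*

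*Proof.* (a) By definition, a saturated family that covers the conclusion of a rule covers one of its premisses. So it cannot cover the root of a finite derivation.

(b) Call a backward rule application a *repair* if none of its additions is already present.

A hypersequent that is not saturated, when regarded as a family, admits a repair. Indeed, take an instance at which saturation fails. The only obstacle to applying it is that it might use one block several times. But C cannot fail when $\Sigma=\Pi$. A failure of D$_2$ with $\Sigma=\Pi$ is a failure of D$_1$. A failure of D$_k^+$ with $j$ distinct blocks is a failure of D$_j^+$.

Every sequence of repairs is finite. Up to multiplicities, there are finitely many sequents over $F$. Global repairs create each of them at most once, since components only grow. Each local repair strictly enlarges one of the finitely many components.

Starting from an underivable $H$, make repairs and always pass to an underivable premiss. This ends in a saturated hypersequent that covers $H$. ∎

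A finite saturated family is *maximal* if no proper enlargement of its members, with $W$ and $F$ fixed, is saturated. By finiteness, every finite saturated family has a maximal enlargement. Hence:

$$H\text{ is underivable}\iff\text{some maximal family covers }H.\tag{1}$$

An addition that is present stays present under enlargement. So to check that an enlargement is saturated, we need only examine instances in which a new formula or block is principal.

### 3.2 Maximal families decide every formula

Given a family, a formula $A\in F$ and a set $\Sigma\subseteq F$, put

$$A^+=\{w:A\in\Gamma_w\},\qquad A^-=\{w:A\in\Delta_w\},$$

$$\alpha_\Sigma=\bigcap_{A\in\Sigma}A^+,\qquad\beta_\Sigma=\begin{cases}\varnothing&\text{if L has M},\\ \bigcup_{A\in\Sigma}A^-&\text{otherwise},\end{cases}$$

where $\alpha_\varnothing=W$. For blocks in $\Gamma_w$, saturation under the rules that have principal blocks reads as follows.

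| Condition | Requirement |
|---|---|
| (R$\Box$) | if $\Box B\in\Delta_w$, then $\alpha_\Sigma\cap B^-\ne\varnothing$ or $\beta_\Sigma\cap B^+\ne\varnothing$ |
| (T) | $w\in\alpha_\Sigma$ |
| (D) | $\alpha_\Sigma\cap\alpha_\Pi\ne\varnothing$ or $\beta_\Sigma\cap\beta_\Pi\ne\varnothing$ (D$_1$ is the case $\Sigma=\Pi$) |
| (D$_k^+$) | $\alpha_{\Sigma_1}\cap\dots\cap\alpha_{\Sigma_k}\ne\varnothing$ |
| (C) | $\langle\Sigma\cup\Pi\rangle\in\Gamma_w$ |

The point is that **the first four conditions remain true when the sets $\alpha$ and $\beta$ grow**. Accordingly, define

$$\Sigma\preceq\Pi\quad\text{iff}\quad\alpha_\Sigma\subseteq\alpha_\Pi\ \text{ and }\ \beta_\Sigma\subseteq\beta_\Pi.$$

Two facts are immediate from the definitions:

$$\text{If }\Sigma\preceq\Pi\text{ and }\Sigma'\preceq\Pi',\text{ then }\Sigma\cup\Sigma'\preceq\Pi\cup\Pi'.\tag{2}$$

$$\text{If }B^+\cup B^-=W\text{ and }\alpha_\Sigma\cap B^-=\beta_\Sigma\cap B^+=\varnothing,\text{ then }\Sigma\preceq\{B\}.\tag{3}$$

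**Lemma 2.** *In a maximal family:*

*(a) if $\langle\Sigma\rangle\in\Gamma_w$ and $\Sigma\preceq\Pi$, then $\langle\Pi\rangle\in\Gamma_w$;*

*(b) $A^+\cup A^-=W$ for every $A\in F$.*

*Proof.* (a) Add all such blocks $\langle\Pi\rangle$ at once. The sets $A^\pm$ do not change, so neither does $\preceq$. The new blocks inherit the first four conditions from the old blocks below them, and (C) is preserved by (2). The enlarged family is therefore saturated. By maximality, nothing was added.

(b) Use induction on $A$. Suppose that $A$ is on neither side of member $w$. We show that it can be added to one side without losing saturation, which contradicts maximality.

An atom or $\bot$ can be added on the right, and $\top$ on the left.

If $A$ is a Boolean compound, each immediate subformula already occurs in member $w$. Count it as true if it is on the left and as false otherwise. Add $A$ on the left if its truth table makes it true, and on the right otherwise. An addition of the corresponding rule is then present.

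Let $A=\Box B$. If it cannot be added on the right, the obstacle is (R$\Box$). So some $\langle\Sigma\rangle\in\Gamma_w$ has $\alpha_\Sigma\cap B^-=\beta_\Sigma\cap B^+=\varnothing$ in the enlarged family, hence also in the given one. The induction hypothesis and (3) give $\Sigma\preceq\{B\}$. By (a), $\langle B\rangle\in\Gamma_w$. So $\Box B$ can be added on the left. ∎

### 3.3 Proof of Theorem 1(a)

Suppose that the premisses of cut or sub are derivable and the conclusion is not. Choose $F$ to include the formulas of the premisses and the conclusion. By (1), some maximal family covers the conclusion and no premiss. In particular it covers $G$. Let member $w$ contain the displayed component of the conclusion.

*Cut.* By Lemma 2(b), $A\in\Delta_w$ or $A\in\Gamma_w$. So a premiss is covered, a contradiction.

*Sub.* The first premiss and the bracketed premisses are not covered, so $\alpha_\Sigma\cap A^-=\beta_\Sigma\cap A^+=\varnothing$. Lemma 2(b) and (3) give $\Sigma\preceq\{A\}$. By (2) and Lemma 2(a), every block $\langle A^{n_i},\Pi_i\rangle$ belongs to $\Gamma_w$. So the last premiss is covered, a contradiction. ∎

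### 3.4 Proof of Theorem 1(b)

Choose $F$ to include all lines of an L-proof of the given theorem, and take any maximal family.

First, $B^+\cap B^-=\varnothing$ for all $B\in F$, by induction on $B$. For atoms and constants this is saturation under init, L$\bot$ and R$\top$. If a Boolean compound is on both sides of a member, its two rules put an immediate subformula on both sides. If $\Box B$ is on both sides, then L$\Box$ and (R$\Box$) give $B^+\cap B^-\neq\varnothing$.

With Lemma 2(b), this gives $B^-=W\setminus B^+$. Saturation under the propositional rules now says that $B\mapsto B^+$ respects the Boolean connectives. Moreover, for $\Box B\in F$,

$$\Box B\in\Gamma_w\iff\langle B\rangle\in\Gamma_w.\tag{4}$$

The forward direction is L$\Box$. If the converse failed, then $\Box B\in\Delta_w$, and (R$\Box$) would give $B^+\cap B^-\ne\varnothing$.

We check in order that each line $X$ of the L-proof has $X^+=W$. This is clear for tautologies and modus ponens. For the other cases, translate boxes into blocks by (4).

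- RE follows from Lemma 2(a), since $A^+=B^+$ implies $\{A\}\preceq\{B\}\preceq\{A\}$.
- M follows from Lemma 2(a), since $\{A\wedge B\}\preceq\{A\}$ when L has M.
- C follows from (C) and Lemma 2(a), since $\{A,B\}\preceq\{A\wedge B\}$.
- N, T and RD$_n^+$ are the corresponding saturation conditions for one-formula blocks.
- P holds because $\langle\bot\rangle$ would violate (D$_1^+$).
- D holds because $\langle A\rangle$ and $\langle\neg A\rangle$ together would violate (D).

So for the last line $X$, no maximal family covers $\Rightarrow X$. By (1), this sequent is derivable. ∎

**Remark.** Lemma 2 uses nothing about (T), (D) and (D$_k^+$) except their monotonicity, so the proof applies to other block rules. For example, in a calculus without M, the axiom $\neg\Box\top$ is expressed by a global rule with principal part $\langle\Sigma\rangle\Rightarrow$ and additions $(\Rightarrow A)$ for $A\in\Sigma$. Its condition is $\beta_\Sigma\ne\varnothing$, which is monotone. Theorem 1(a) therefore holds for the extended calculus by the same proof.

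## 4. Supplement: complexity, countermodels and soundness

Nothing in this section is needed for Theorem 1. It shows that Lemma 1 also yields these results of [1] without any structural rules. The counting argument and the countermodel are those of [1].

### 4.1 Proof search

**Theorem 2.** *Making repairs in any order, on all branches, decides derivability without backtracking. If L lacks C and has finitely many rules RD$_n^+$, this is a coNP procedure, and the problem is coNP-complete.*

*Proof.* The search terminates by the proof of Lemma 1(b). If every branch ends with a premiss-free rule, we have a derivation. Otherwise a branch ends in a saturated hypersequent covering the input, which is then underivable by Lemma 1(a).

Now assume the hypotheses of the second claim. Let the input have size $m$, and let $F$ consist of its subformulas and $\top$. Let $r\ge2$ bound the indices of the rules D$_k^+$ in the calculus. Without C, every block occurs in the input or is a singleton, so there are $O(m)$ formulas and blocks. Hence there are $O(m^r)$ global additions, and so $O(m^r)$ components on a branch. Each component is enlarged $O(m)$ times.

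Branches therefore have length $O(m^{r+1})$, and each repair can be found in polynomial time. Guessing a branch that ends in a saturated hypersequent puts underivability in NP. For hardness, a box-free formula is derivable exactly when it is a tautology: use Theorem 1(b) in one direction, and in the other read $\Box A$ as $A$ and $\langle\Sigma\rangle$ as $\bigwedge\Sigma$. ∎

Every step of the loop-checked Algorithm 1 of [1] is a repair, so the same bounds apply to it. Complexity bounds for non-normal logics of this kind go back to Vardi [10]. The search also makes Theorem 1 effective, since it constructs the required cut-free derivations.

### 4.2 Models

A *standard model* has a nonempty set $W$, a valuation, and a set $\mathcal N(w)$ of subsets of $W$ for each $w$. The formula $\Box A$ is true at $w$ if the truth set $\|A\|$ belongs to $\mathcal N(w)$.

In a *bi-neighbourhood model*, $\mathcal N(w)$ consists of pairs of subsets. Here $\Box A$ is true at $w$ if $\alpha\subseteq\|A\|\subseteq W\setminus\beta$ for some $(\alpha,\beta)\in\mathcal N(w)$.

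An *L-model* satisfies the conditions below for the selected axioms and rules. Unquantified sets and pairs range over $\mathcal N(w)$.

| | Standard | Bi-neighbourhood |
|---|---|---|
| M | $\mathcal N(w)$ is closed under supersets | $\beta=\varnothing$ |
| C | $X\cap X'\in\mathcal N(w)$ | $(\alpha\cap\alpha',\beta\cup\beta')\in\mathcal N(w)$ |
| N | $W\in\mathcal N(w)$ | some $(\alpha,\varnothing)$ lies in every $\mathcal N(w)$ |
| T | $w\in X$ | $w\in\alpha$ |
| P | $X\ne\varnothing$ | $\alpha\ne\varnothing$ |
| D | $X'\ne W\setminus X$ | $\alpha\cap\alpha'\ne\varnothing$ or $\beta\cap\beta'\ne\varnothing$ |
| RD$_n^+$ | $X_1\cap\dots\cap X_n\ne\varnothing$ | $\alpha_1\cap\dots\cap\alpha_n\ne\varnothing$ |

The *formula* of $\Gamma\Rightarrow\Delta$ is $\bigwedge\Gamma\to\bigvee\Delta$, with each block $\langle\Sigma\rangle$ read as $\Box\bigwedge\Sigma$. A hypersequent is *valid* in a model if the formula of some component is true at every world.

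**Theorem 3.** *Let a finite saturated family cover $H$; for example, take any saturated leaf of a search for $H$. Then*

$$V(p)=p^+,\qquad\mathcal N(w)=\{(\alpha_\Sigma,\beta_\Sigma):\langle\Sigma\rangle\in\Gamma_w\}$$

*defines a bi-neighbourhood L-model on $W$ in which $H$ is not valid.*

*Proof.* The conditions for C, T, P, D and RD$_n^+$ are those of Section 3.2. The condition for M holds by definition, and that for N holds because $\top^-=\varnothing$.

We show $A^+\subseteq\|A\|\subseteq W\setminus A^-$ by induction on $A\in F$. The propositional cases follow directly from saturation. If $\Box B\in\Gamma_w$, the pair of $\langle B\rangle$ makes $\Box B$ true at $w$, by the induction hypothesis. If $\Box B\in\Delta_w$, then (R$\Box$) and the induction hypothesis show that no pair does.

It follows that $\alpha_\Sigma\subseteq\|\bigwedge\Sigma\|\subseteq W\setminus\beta_\Sigma$, so the blocks of $\Gamma_w$ are true at $w$. Each component of $H$ is thus false at a member containing it. ∎

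In the coNP case of Theorem 2, the model obtained from a leaf has polynomial size.

If L has M and C, the model is also relational. Call $w$ *normal* if $\Gamma_w$ contains a block. By (C) it then contains a largest block $\langle\Sigma\rangle$ under inclusion; put $R(w)=\alpha_\Sigma$. This is the least first coordinate in $\mathcal N(w)$, so $\Box B$ is true at $w$ exactly when $w$ is normal and $R(w)\subseteq\|B\|$. With N, all worlds are normal. At normal worlds, T gives $w\in R(w)$, and each of P, D and RD$_n^+$ gives $R(w)\neq\varnothing$.

**Theorem 4.** *The following are equivalent:*

1. *$H$ is derivable in H.L.*
2. *The formula of some component of $H$ is a theorem of L.*
3. *$H$ is valid in all standard L-models.*
4. *$H$ is valid in all bi-neighbourhood L-models.*

*Proof.* *1 implies 2.* Suppose that 2 fails. Let $W$ be the set of maximal L-consistent sets. Let $\Gamma_w$ consist of $F\cap w$ and the blocks $\langle\Sigma\rangle$ over $F$ with $\Box\bigwedge\Sigma\in w$, and let $\Delta_w=F\setminus w$. By RE, order and repetition in $\bigwedge\Sigma$ do not matter. By Lindenbaum's lemma, this family covers $H$.

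It is saturated under the local rules by propositional logic and the axioms N, C and T, where selected. If a global instance fails at $w$, the formulas of all its additions are theorems, again by Lindenbaum's lemma. Recall that M and RE let us infer $\Box A\to\Box B$ from $A\to B$.

- For (R$\Box$), L proves $\bigwedge\Sigma\to B$, and also its converse unless L has M. So $\Box B\in w$, contrary to $\Box B\in\Delta_w$.
- For (D), L proves $\bigwedge\Pi\to\neg\bigwedge\Sigma$, and also its converse unless L has M. So $w$ contains $\Box\bigwedge\Sigma$ and $\Box\neg\bigwedge\Sigma$, contrary to D.
- For (D$_k^+$), L proves $\neg(\bigwedge\Sigma_1\wedge\dots\wedge\bigwedge\Sigma_k)$. Then $w$ is inconsistent by RD$_n^+$, repeating a conjunct if $k<n$, or by P and RE if the rule comes from P.

So the family is saturated, and $H$ is underivable by Lemma 1(a).

*2 implies 3.* Modus ponens and RE preserve validity in a model. Each standard condition directly validates its axiom or rule.

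*3 implies 4.* Replace each pair $(\alpha,\beta)$ by all sets $X$ with $\alpha\subseteq X\subseteq W\setminus\beta$. This preserves truth, and each condition in the right column gives the one in the left. For D, complementary sets arising from two pairs would force $\alpha\cap\alpha'=\beta\cap\beta'=\varnothing$. The other rows are immediate.

*4 implies 1.* Combine Lemma 1(b) and Theorem 3. ∎

## References

[1] T. Dalmonte, B. Lellmann, N. Olivetti and E. Pimentel. Hypersequent calculi for non-normal modal and deontic logics: countermodels and optimal complexity. *Journal of Logic and Computation* 31(1) (2021), 67–111. Result numbers refer to arXiv:2006.05436.

[2] T. Dalmonte and J. de Groot. Intuitionistic monotone modal logic: proof theory and semantics. arXiv:2606.31870 (2026).

[3] T. Dalmonte, N. Olivetti and S. Negri. Non-normal modal logics: bi-neighbourhood semantics and its labelled calculi. *Advances in Modal Logic* 12 (2018).

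[4] O. Lahav and A. Avron. A unified semantic framework for fully structural propositional sequent systems. *ACM Transactions on Computational Logic* 14(4) (2013).

[5] R. Lavendhomme and T. Lucas. Sequent calculi and decision procedures for weak modal systems. *Studia Logica* 66 (2000), 121–145.

[6] E. Orlandelli. Sequent calculi and interpolation for non-normal modal and deontic logics. arXiv:1903.11342.

[7] D. Pattinson and L. Schröder. Generic modal cut elimination applied to conditional logics. *Logical Methods in Computer Science* 7(1:4) (2011).

[8] K. Schütte. Syntactical and semantical properties of simple type theory. *Journal of Symbolic Logic* 25 (1960), 305–326.

[9] M. Takano. A semantical analysis of cut-free calculi for modal logics. *Reports on Mathematical Logic* 53 (2018), 43–65.

[10] M. Y. Vardi. On the complexity of epistemic reasoning. *Proceedings of LICS* (1989), 243–252.
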